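# Reweighting the Central Path of Linear Complementarity Problems: Putting the Handicap under the Square Root

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an interior-point method for $n$-dimensional linear complementarity problems whose matrix is sufficient with handicap $\kappa$. From a well-centered start, it reduces the gap by a factor $\varepsilon$ in $O(\sqrt{n(1+\kappa)}\log(1/\varepsilon))$ iterations, each solving one linear system. This improves both the $O((1+\kappa)\sqrt n\log(1/\varepsilon))$ bound that goes back to Kojima, Megiddo, Noma and Yoshise [KMNY91] and the recent $O(n^{5/4}\sqrt{1+\kappa}\log(1/\varepsilon))$ bound of Ma, Végh and Vladu [MVV26].

The method builds on an idea from Mądry's maximum flow algorithm [Mąd13]: when a step is obstructed, examine an electrical flow and change the resistances and weights that define it. We show that if our centering step stalls, then an electrical flow with suitably modified resistances is highly congested. For a well-scaled matrix, an energy bound rules this out. For a badly scaled one, boosting the congested coordinates lets the method compete with an unknown diagonal rescaling of the matrix.

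Finally, we construct instances on which every polygonal curve in a fixed two-sided neighborhood of the central path needs $\Omega(\sqrt{n(1+\kappa)}/\log(n(1+\kappa)))$ segments to reduce the gap by a constant factor. This determines the worst-case cost of such a reduction for path-following methods, up to one logarithmic factor.

## 1 Introduction

The *linear complementarity problem* (LCP) asks, given $M\in\mathbb R^{n\times n}$ and $q\in\mathbb R^n$, for vectors $x,s$ with
$$s=Mx+q,\qquad x,s\ge 0,\qquad x^Ts=0 .$$
It contains linear programming, convex quadratic programming and bimatrix games [CPS92], and it is NP-hard in general. When $M$ is positive semidefinite, interior-point methods halve the *gap* $x^Ts$ in $O(\sqrt n)$ iterations [KMY89].

Kojima, Megiddo, Noma and Yoshise [KMNY91] extended this theory to the class $P_*(\kappa)$. The least admissible $\kappa$, called the *handicap*, measures how far $M$ is from being positive semidefinite. The matrices of finite handicap are exactly the sufficient matrices [Väl96]. They include all P-matrices, and hence the LCPs that arise from discounted games [JS08].

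The bound of [KMNY91] is $O((1+\kappa)\sqrt n)$ iterations per halving of the gap. Subsequent work reached the same bound with faster local convergence or wider neighborhoods (see, e.g., [Mia95, Pot14]), but the dependence on $\kappa$ remained linear. Very recently, Ma, Végh and Vladu [MVV26, Theorem 5.1] showed that $O(n^{5/4}\sqrt{1+\kappa})$ Newton steps suffice. Their bound improves the classical one when $\kappa\gg n^{3/2}$. It leaves the question of whether the factors $\sqrt n$ and $\sqrt{1+\kappa}$ can be achieved together.

**Rescaling.** Multiplying the rows of an LCP by positive numbers gives an equivalent problem, but it can change the handicap drastically. For example, a triangular P-matrix can have exponential handicap [dKN11], although some row scaling of it is positive semidefinite. The idea of competing with the best scaling is due to E.-Nagy and Végh [NV26]. They search over scalings with the ellipsoid method and use an interior-point method for separation.

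### 1.1 Our Contribution

We answer the above question affirmatively. Call $(x,s)$ *strictly feasible* if $s=Mx+q$ and $x,s>0$. Write $\mu=x^Ts/n$, and let $\mathcal N(\theta)$ be the set of strictly feasible points with
$$\theta\mu\le x_is_i\le\mu/\theta\quad\text{for all } i .$$
Throughout, $G_0$ is the gap of the starting point and $0<\varepsilon\le G_0/2$.

**Theorem 1.1.** *Let $M$ have handicap $\kappa<\infty$. Given a point of $\mathcal N(1/2)$, one can find a strictly feasible point of gap at most $\varepsilon$ in*
$$O\big(\sqrt{n(1+\kappa)}\,\log(G_0/\varepsilon)\big)$$
*iterations. Each iteration solves at most one $n\times n$ positive definite linear system. The algorithm is deterministic and does not need to know $\kappa$.*

This saves a factor $\sqrt{1+\kappa}$ over [KMNY91] and a factor $n^{3/4}$ over [MVV26]. With one more type of step, a single run of the method also adapts to an unknown scaling.

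**Theorem 1.2.** *Suppose that $DM$ has handicap at most $\kappa$ for some positive diagonal matrix $D$ whose diagonal entries are within a factor $\Delta$ of each other. Given $\kappa$ and any strictly feasible point, but not $D$ or $\Delta$, one can find a strictly feasible point of gap at most $\varepsilon$ in*
$$O\big(\sqrt{n(1+\kappa)}\,\log(\Delta A_0G_0/\varepsilon)+n\log(\Delta A_0)\big)$$
*iterations, each solving at most two $n\times n$ linear systems. Here $A_0$ is the ratio of the arithmetic to the geometric mean of the initial products $x_is_i$.*

Each run of the algorithm of Theorem 1.1 traces a polygonal curve in $\mathcal N(1/32)$. No method of this kind can do much better.

**Theorem 1.3.** *Let $0<\theta\le1$ and $1\le K\le 2^{n/2}$, with $\theta^2nK\ge2^{14}$. There are an $n$-dimensional LCP with $1+4\kappa\le K$ and a number $\mu_0>0$ such that the following holds. The set $\mathcal N(1)$ contains a point for every $\mu>0$, and every polygonal curve in $\mathcal N(\theta)$ that leads from $\mu=\mu_0$ to $\mu\le\theta^2\mu_0/4$ has at least*
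$$\frac{\theta\sqrt{nK}}{26\log_2(nK)}$$
*segments. Moreover, $DM$ is positive semidefinite for a diagonal matrix $D$ with diagonal entries in $[1,K]$.*

For fixed $\theta$ and $K=2^{n/2}$, following the path on these instances takes $2^{\Omega(n)}$ steps, while Theorem 1.2 achieves the same gap reduction in $O(n^2)$ iterations.

Our bounds count iterations in real arithmetic from a given interior point. They do not decide whether sufficient LCPs can be solved in polynomial time. The lower bound does not cover one-sided neighborhoods or curved steps.

### 1.2 Our Approach

Write $K=1+4\kappa$.

**Where the classical analysis loses.** A Newton step that lowers all products $x_is_i$ by a fraction $\delta$ has relative length up to about $\rho=\delta\sqrt{nK}$. This alone would allow $\delta\approx1/\sqrt{nK}$. However, the step leaves a second-order error of size $\rho^2$, and correcting that error may take a step of length $\sqrt K\rho^2$. Requiring the correction to be shorter than the original step costs another factor $\sqrt K$.

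**Changing resistances and weights.** In flow problems, the Newton step is an electrical flow, and its congestion limits the progress. Mądry [Mąd13] observed that one need not accept the resistances and weights that the central path prescribes. His algorithm either makes a long step or boosts the congested arcs. It counts the boosts with a bounded potential, and it certifies large energy by exhibiting vertex potentials. We adopt this scheme, although we do not use his $\ell_4$ analysis and we never alter the instance.

**Centering under pressure.** We give each product a target and let it drift within a constant factor of that target. A logarithmic barrier enforces this range. We lower the targets until the barrier's gradient has $\ell_1$ norm about $\sqrt{nK}$, and only then take a least-squares step on the barrier. Least-squares steps for LCPs were used by Kojima, Megiddo and Ye [KMY92]. Penalizing the worst coordinates through the weights of a least-squares problem is the mechanism of Christiano et al. [CKMST11], and potentials that enforce coordinatewise centrality appear in [LS14, CLS19].

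The main new point is the analysis of this step. If it gains little, its optimality conditions supply a vector of potentials. We choose resistances *from these potentials*, so that the coordinates near the boundary contribute no error at all to the energy lower bound. The handicap bounds the energy for the modified resistances just as it does for the original ones. Comparing the two bounds costs $\sqrt K$ only once.

### 1.3 Organization

Section 2 defines the handicap and the analogue of electrical flows. Section 3 sets up the framework and states its two ingredients. Sections 4 and 5 derive Theorems 1.1 and 1.2 from them. Section 6 analyzes the centering step, and Section 7 proves Theorem 1.3. Routine barrier estimates are in Appendix A.

## 2 Preliminaries

We write $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$, and we set $\operatorname{sign}(0)=0$. The coordinatewise product is denoted by $\circ$. A matrix $M$, not necessarily symmetric, is positive semidefinite if $z^TMz\ge0$ for all $z$.

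### 2.1 The Handicap

Let $K(M)$ be the least $K\ge1$ such that
$$\sum_i\big(z_i(Mz)_i\big)^-\le K\sum_i\big(z_i(Mz)_i\big)^+\qquad\text{for all }z\in\mathbb R^n. \tag{1}$$
The handicap of $M$ is $(K(M)-1)/4$.

For a positive vector $d$, let $K_d=K(DM)$, where $D=\operatorname{diag}(d)$. If $K_d$ is finite for one $d$, it is finite for all $d$. We assume this from now on.

### 2.2 Electrical Flows and Potentials

Fix a strictly feasible point $(x,s)$ and let $w=x\circ s$. A *flow* is an element of the $n$-dimensional space
$$\mathcal L=\{(u,v)\in\mathbb R^n\times\mathbb R^n:\ s\circ v=M(x\circ u)\}.$$
Thus a flow is a relative change $x_i\to x_i(1+u_i)$, $s_i\to s_i(1+v_i)$ that preserves the equation $s=Mx+q$. Applying (1) to $DM$ and $z=x\circ u$ gives
$$\sum_id_iw_i(u_iv_i)^-\le K_d\sum_id_iw_i(u_iv_i)^+\qquad\text{for all }(u,v)\in\mathcal L. \tag{2}$$

A pair $(\alpha,\beta)$ is a vector of *potentials* if $\alpha^Tu+\beta^Tv=0$ for every flow $(u,v)$.

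For positive vectors $a,b$ and a *demand* $t\in\mathbb R^n$, an *electrical flow* is a flow that satisfies
$$a_iu_i+b_iv_i=t_i\qquad\text{for all }i. \tag{3}$$
The choice $a=b=\mathbf 1$ gives the usual Newton system. In network language, a general choice multiplies the resistance $s_i/x_i$ by $a_i/b_i$. The next lemma is a form of the standard estimate for Newton directions [KMNY91].

**Lemma 2.1.** *The electrical flow exists and is unique. If $a_i,b_i\ge1/2$ and $|t_i|\le1$ for all $i$, then for every positive $d$ it satisfies*
$$\sum_id_iw_i(u_iv_i)^-\le K_d\sum_id_iw_i .$$

*Proof.* If $t=0$, then $u_iv_i=-(a_i/b_i)u_i^2\le0$ for all $i$, so (2) forces $u=v=0$. Hence the linear map $(u,v)\mapsto a\circ u+b\circ v$ from $\mathcal L$ to $\mathbb R^n$ is injective, and therefore bijective.

For the second claim, $4a_ib_iu_iv_i\le(a_iu_i+b_iv_i)^2\le1$ gives $u_iv_i\le1$. Now apply (2). ∎

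## 3 From Stalled Steps to Congestion

Both algorithms maintain the same kind of state and rely on the same two statements.

### Targets and Pressure

A *state* $(x,s,\tau)$ consists of a strictly feasible point and a positive vector of *targets* $\tau$ such that
$$r_i:=\ln(w_i/\tau_i)\in(-1,1)\qquad\text{for all }i .$$
In particular, $\tau_i/e<w_i<e\tau_i$. With $\psi(r)=-\ln(1-r^2)$, define
$$\Phi=\sum_i\psi(r_i),\qquad g_i=\psi'(r_i),\qquad c_i=\frac1{1-|r_i|},\qquad P=\sum_i|g_i| .$$
We call $\Phi$ the *barrier* and $P$ the *pressure*. Since $|g_i|=c_i-1/(1+|r_i|)$, we have
$$c_i-1\le|g_i|\le c_i . \tag{4}$$
A coordinate is *heavy* if $c_i\ge2$, and *light* otherwise.

Both algorithms start with $\tau=w$. The barrier is then $0$, and it is never negative.

### Progress Steps

For a parameter $K\ge1$, put
$$P_0=5\sqrt{nK},\qquad \delta=\frac1{3P_0}.$$
A *progress step* multiplies all targets by $e^{-\delta}$ and leaves $(x,s)$ unchanged. Appendix A proves the following.

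**Lemma 3.1.** *If $P\le P_0$, then a progress step yields a state and increases $\Phi$ by at most $1$.*

### Centering Steps

When the pressure is high, we try to move the point instead. The following theorem, proved in Section 6, is the core of the paper.

**Theorem 3.2.** *Given a state, one positive definite linear system suffices to do one of the following.*

1. *Make a* centering step: *move to a state with the same targets in which $\Phi$ is smaller by at least $1/512$. Each $x_i$ and $s_i$ changes by a factor in $[1-\frac1{64},1+\frac1{64}]$.*
2. *Declare a* stall.

*After a stall with $P>0$, one more linear system yields a probability vector $\pi$, supported on the light coordinates, such that*
$$\sum_i\pi_id_i\tau_i\le\frac{6K_d}{P^2}\sum_id_i\tau_i\qquad\text{for every positive }d .$$

We will use the last inequality when $P>P_0$ and $K_d\le K$. Since $6/25<1/4$, it then gives
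$$\sum_i\pi_id_i\tau_i<\frac1{4n}\sum_id_i\tau_i . \tag{5}$$
So a stall identifies coordinates whose scaled targets are, on average, well below the mean. It does so for all good scalings $d$ at once.

## 4 The Basic Algorithm

In this section we prove Theorem 1.1. A *run* with parameter $K$ begins at the given point of $\mathcal N(1/2)$ with $\tau=w$. While $x^Ts>\varepsilon$, it repeats the following.

- If $P\le P_0$, make a progress step.
- Otherwise, attempt a centering step. If it stalls, abort the run.

We perform runs with $K=1,4,16,\dots$ until one of them finishes.

**Lemma 4.1.** *A run with parameter $K$ has $O(\sqrt{nK}\log(G_0/\varepsilon))$ iterations.*

*Proof.* After $k$ progress steps,
$$x^Ts<e\sum_i\tau_i=e\,G_0\,e^{-k\delta}.$$
Another progress step is made only if $x^Ts>\varepsilon$. The number of progress steps is therefore at most $1+3P_0\ln(eG_0/\varepsilon)$.

Each progress step raises $\Phi$ by at most $1$, and each centering step lowers it by at least $1/512$. Since $\Phi$ starts at $0$ and stays nonnegative, there are at most $512$ times as many centering steps as progress steps. ∎

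**Lemma 4.2.** *A run with $K\ge K(M)$ is not aborted.*

*Proof.* The targets stay proportional to the initial products. Hence $\tau_i\ge\frac1{2n}\sum_j\tau_j$ for every $i$. No probability vector can then satisfy (5) with $d=\mathbf 1$. ∎

The last run thus has $K<4K(M)$. The bounds of Lemma 4.1 form a geometric series, and Theorem 1.1 follows.

We also verify the claim about the trajectory made in Section 1.1. At every iterate, any two products are within a factor $4e^2$ of each other. Along a centering step this ratio grows by a factor of at most $(65/63)^2$. Since $4e^2(65/63)^2<32$, the whole curve lies in $\mathcal N(1/32)$.

## 5 An Improved Algorithm for Badly Scaled Matrices

We now prove Theorem 1.2. Set $K=1+4\kappa$. For the analysis only, fix a positive vector $d$ with $K_d\le K$ and $\max_id_i\le\Delta\min_id_i$.

### Boosting

We no longer abort at a stall. Instead we raise the targets of the coordinates that it identifies.

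> Set $\tau=w$. While $x^Ts>\varepsilon$:
>
> 1. If $P\le P_0$, make a progress step.
> 2. Otherwise, attempt a centering step. If it stalls, compute $\pi$ and *boost*: set $\tau_i\leftarrow\tau_ie^{\pi_i/4}$ for all $i$.

A boost affects only light coordinates, which are far from the boundary of their range. It is therefore cheap for the barrier, as Appendix A verifies.

**Lemma 5.1.** *A boost yields a state and increases $\Phi$ by at most $1$.*

### Analysis

To count the boosts, we use a second potential, which the algorithm cannot evaluate. Let
$$S=\sum_id_i\tau_i,\qquad \Xi=n\ln(S/n)-\sum_i\ln(d_i\tau_i).$$
The inequality of arithmetic and geometric means gives $\Xi\ge0$. Initially $\Xi\le n\ln(\Delta A_0)$.

**Lemma 5.2.** *There are at most $8n\ln(\Delta A_0)$ boosts. Together they multiply $S$ by at most $\Delta A_0$.*

*Proof.* Progress steps and centering steps leave $\Xi$ unchanged. A boost increases $\sum_i\ln(d_i\tau_i)$ by exactly $1/4$. Since $e^{\pi_i/4}-1\le\pi_i/2$, inequality (5) shows that it increases $S$ by at most $S/(8n)$.

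Hence each boost lowers $\Xi$ by at least $1/4-1/8=1/8$. This proves the first claim. The second follows because each boost multiplies $S$ by at most $e^{1/(8n)}$. ∎

After $k$ progress steps, Lemma 5.2 gives
$$x^Ts<e\sum_i\tau_i\le\frac{e\,S}{\min_id_i}\le e\,\Delta^2A_0G_0\,e^{-k\delta}.$$
So there are at most $1+3P_0\ln(e\Delta^2A_0G_0/\varepsilon)$ progress steps. By Lemmas 3.1 and 5.1, the number of centering steps is at most $512$ times the combined number of progress steps and boosts. Adding the three counts proves Theorem 1.2.

## 6 Electrical Flows and the Centering Step

In this section we prove Theorem 3.2. Fix a state, and measure flows in the norm
$$\|(u,v)\|^2=\sum_ic_i^2(u_i^2+v_i^2).$$
The following estimate is proved in Appendix A.

**Lemma 6.1.** *Let $(u,v)$ be a flow with $\|(u,v)\|\le1/8$. Replacing $x_i$ by $x_i(1+u_i)$ and $s_i$ by $s_i(1+v_i)$ yields a state whose barrier is at most*
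$$\Phi+g^T(u+v)+7\|(u,v)\|^2 .$$

**The least-squares step.** We compute
$$(\hat u,\hat v)=\operatorname*{argmin}_{(u,v)\in\mathcal L}\ \Big\{g^T(u+v)+\tfrac12\|(u,v)\|^2\Big\},\qquad \sigma=\|(\hat u,\hat v)\| .$$
Let $C=\operatorname{diag}(c)$ and $N=\operatorname{diag}(s)^{-1}M\operatorname{diag}(x)$. Then $\hat v=N\hat u$, and $\hat u$ solves the positive definite system
$$(C^2+N^TC^2N)\,\hat u=-(I+N^T)\,g .$$
At the minimizer, the gradient of the objective is orthogonal to $\mathcal L$. In other words,
$$\alpha_i=g_i+c_i^2\hat u_i,\qquad \beta_i=g_i+c_i^2\hat v_i \tag{6}$$
is a vector of potentials. Pairing it with $(\hat u,\hat v)$ gives $g^T(\hat u+\hat v)=-\sigma^2$.

If $\sigma\ge1/4$, we move along the flow $(\hat u,\hat v)/(64\sigma)$. Its norm is $1/64$, and since $c_i\ge1$, its coordinates are at most $1/64$ in absolute value. By Lemma 6.1, the change in the barrier is at most
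$$-\frac{\sigma}{64}+\frac7{4096}\le-\frac1{512}.$$
This is the centering step.

If $\sigma<1/4$, we declare a stall. For the rest of the section, assume that this has happened and that $P>0$.

**Modifying the resistances.** Define
$$(a_i,b_i)=\begin{cases}(\alpha_i/g_i,\ \beta_i/g_i)&\text{if $i$ is heavy,}\\ (1,1)&\text{if $i$ is light.}\end{cases}$$
For heavy $i$, (4) gives $|g_i|\ge c_i-1\ge c_i/2$. Both $c_i^2|\hat u_i|$ and $c_i^2|\hat v_i|$ are at most $c_i\sigma<c_i/4$. So (6) shows that $a_i,b_i\in[1/2,3/2]$.

Let $(u,v)$ be the electrical flow for these $a,b$ and the demand $t_i=\operatorname{sign}(g_i)$. Computing it is the second linear system. For a light coordinate $i$, define its *congestion* $\rho_i$ by $\rho_i^2=u_i^2+v_i^2$, and let
$$\mathcal E=\sum_{i\text{ light}}\rho_i^2$$
be the energy of the flow on the light coordinates.

**Lower bound on the energy.** We pair this flow with the potentials (6). For heavy $i$, the choice of resistances gives exactly
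$$\alpha_iu_i+\beta_iv_i=g_i(a_iu_i+b_iv_i)=|g_i| .$$
For light $i$, we have $u_i+v_i=\operatorname{sign}(g_i)$, and hence
$$\alpha_iu_i+\beta_iv_i=|g_i|+c_i^2(\hat u_iu_i+\hat v_iv_i).$$
The left-hand sides sum to zero over all $i$. By the Cauchy–Schwarz inequality, and because $c_i<2$ on light coordinates,
$$P=-\sum_{i\text{ light}}c_i^2(\hat u_iu_i+\hat v_iv_i)\le\Big(\sum_{i\text{ light}}c_i^4(\hat u_i^2+\hat v_i^2)\Big)^{1/2}\sqrt{\mathcal E}\le2\sigma\sqrt{\mathcal E}.$$
Since $\sigma<1/4$, we conclude that
$$\mathcal E\ge4P^2 . \tag{7}$$

**Upper bound on the energy.** For light $i$,
$$\rho_i^2=(u_i+v_i)^2-2u_iv_i\le1+2(u_iv_i)^- .$$
Lemma 2.1 applies to our flow. For every positive $d$, it gives
$$\sum_{i\text{ light}}d_iw_i\rho_i^2\le(1+2K_d)\sum_id_iw_i\le3K_d\sum_id_iw_i . \tag{8}$$

**The distribution $\pi$.** Let $\pi_i=\rho_i^2/\mathcal E$ for light $i$, and $\pi_i=0$ for heavy $i$. By (7) this is a well-defined probability vector, and it does not depend on $d$. Combining (7) and (8) with $\tau_i/e<w_i<e\tau_i$ gives
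$$\sum_i\pi_id_i\tau_i\le\frac{e}{4P^2}\cdot3K_d\cdot e\sum_id_i\tau_i\le\frac{6K_d}{P^2}\sum_id_i\tau_i .$$
This completes the proof of Theorem 3.2. ∎

## 7 A Lower Bound for Path-Following Methods

We now prove Theorem 1.3. When $x_is_i$ is small, $x_i+s_i$ is close to $|x_i-s_i|$. An LCP can therefore simulate a composition of tent maps, each of which doubles the number of oscillations. Counting linear pieces through such oscillations is a familiar argument (see, e.g., [Tel16]).

We pay for the slopes of the tent maps partly with the handicap and partly with repeated coordinates. The use of repetition to bend a central path is due to Deza, Nematollahi and Terlaky [DNT08].

### The Construction

Let $m$ be the largest integer with $160\,m^24^m\le\theta^2nK$. The hypothesis $\theta^2nK\ge2^{14}$ gives $m\ge2$. Consequently,
$$4^{m+1}\le nK/160\le n2^{n/2}/160\le2^n,$$
so $m+1\le n/2$ and $m+1\le\frac12\log_2(nK)$. By the maximality of $m$,
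$$2^{m-1}>\frac{\theta\sqrt{nK}}{4\sqrt{160}\,(m+1)}\ge\frac{\theta\sqrt{nK}}{26\log_2(nK)} . \tag{9}$$

Define slopes and offsets by
$$\gamma_1=\frac{4m}\theta,\quad h_1=3,\qquad\text{and}\qquad\gamma_j=\frac{2m}{m-1},\quad h_j=\gamma_j-1\quad(2\le j\le m).$$
Define integers $B_m=1$ and $B_{j-1}=\lceil\gamma_j^2B_j\rceil$. Then $B_{j-1}\ge4B_j$ and $B_{j-1}+1\le\gamma_j^2(B_j+1)$. Since $(m/(m-1))^{m-1}\le e$, it follows that
$$B_0\le2\prod_{j=1}^m\gamma_j^2\le\frac{60\,m^24^m}{\theta^2},\qquad\sum_{j=0}^m\Big\lceil\frac{B_j}K\Big\rceil\le m+1+\frac{4B_0}{3K}\le n .$$

Partition the coordinates into *levels* $0,\dots,m$. Level $j\ge1$ has $n_j=\lceil B_j/K\rceil$ coordinates. Level $0$ has the remaining $n_0\ge\lceil B_0/K\rceil$ coordinates.

Let $Y_j$ be the average of $x_i+s_i$ over level $j$. The equations of the LCP are
$$x_i-s_i=Z_j\quad\text{for $i$ in level $j$},\qquad\text{where } Z_0=0\text{ and }Z_j=\gamma_jY_{j-1}-h_j\ \ (j\ge1). \tag{10}$$
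Solving for $s$ level by level puts (10) in the form $s=Mx+q$, with $M$ unit lower triangular.

At a strictly feasible point, every coordinate $i$ in level $j$ satisfies
$$x_i+s_i=\sqrt{Z_j^2+4w_i}. \tag{11}$$
Conversely, for any positive $w$, equations (10) and (11) determine a strictly feasible point with products $w$, level by level. In particular, $\mathcal N(1)$ contains a point for every $\mu>0$.

### Bounding the Handicap

Give the coordinates of level $j\ge1$ the weight $d_j=B_j/n_j$, and those of level $0$ the weight $d_0=K$. All weights lie in $[1,K]$, and $d_0n_0\ge B_0$. Let $D$ be the resulting diagonal matrix.

**Lemma 7.1.** *The matrix $DM$ is positive semidefinite, and $K(M)\le K$.*

*Proof.* Fix $z\in\mathbb R^n$, and let $y_j$ be the average of $z_i+(Mz)_i$ over level $j$. By (10), the difference $z_i-(Mz)_i$ equals $0$ on level $0$ and $\gamma_jy_{j-1}$ on level $j\ge1$. We have
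$$4z_i(Mz)_i=\big(z_i+(Mz)_i\big)^2-\big(z_i-(Mz)_i\big)^2 .$$
Summing with the weights and using convexity of the square within each level gives
$$4z^TDMz\ge\sum_{j=0}^mB_jy_j^2-\sum_{j=1}^mB_j\gamma_j^2y_{j-1}^2\ge0,$$
because $B_{j-1}\ge\gamma_j^2B_j$.

Thus the weighted sum of the negative parts of the products $z_i(Mz)_i$ is at most the weighted sum of their positive parts. Since the weights lie in $[1,K]$, this implies (1). ∎

### Counting the Oscillations

Let $\mu_0=\theta/(4m^2)$, and consider a curve as in the theorem. Discard the part before the last time at which $\mu=\mu_0$. On the remaining part, $\mu\le\mu_0$, so $w_i\le1/(4m^2)$. Then (11) gives
$$|Z_j|\le Y_j\le|Z_j|+\frac1m .$$
For $1\le j<m$, the definition of $Z_{j+1}$ now yields
$$|Z_j|\ge1\ \Longrightarrow\ Z_{j+1}\ge1,\qquad\qquad Z_j=0\ \Longrightarrow\ Z_{j+1}\le-1 . \tag{12}$$

**Lemma 7.2.** *For $1\le j\le m$, there are $2^{j-1}+1$ successive points of the curve at which $Z_j$ is alternately at least $1$ and at most $-1$.*

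*Proof.* At the start, $w_i\ge\theta\mu_0$. Hence $Y_0\ge\theta/m$ and $Z_1\ge1$. At the end, $w_i\le\theta\mu_0/4$. Hence $Y_0\le\theta/(2m)$ and $Z_1\le-1$. This proves the case $j=1$.

Given the points for some $j<m$, continuity provides a zero of $Z_j$ between each two consecutive ones. By (12), $Z_{j+1}\ge1$ at the old points and $Z_{j+1}\le-1$ at these zeros. This gives the required $2^j+1$ points. ∎

The function $Z_m$ is affine in $(x,s)$, so it is monotone on each segment of the curve. By Lemma 7.2, it has $2^{m-1}$ successive changes of alternating sign. The curve therefore has at least $2^{m-1}$ segments. Together with (9) and Lemma 7.1, this proves Theorem 1.3.

## References

- **[CKMST11]** P. Christiano, J. Kelner, A. Mądry, D. Spielman, S.-H. Teng. Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. STOC 2011.
- **[CLS19]** M. B. Cohen, Y. T. Lee, Z. Song. Solving linear programs in the current matrix multiplication time. STOC 2019.
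- **[CPS92]** R. W. Cottle, J.-S. Pang, R. E. Stone. *The Linear Complementarity Problem.* Academic Press, 1992.
- **[dKN11]** E. de Klerk, M. E.-Nagy. On the complexity of computing the handicap of a sufficient matrix. *Math. Program.* 129, 2011.
- **[DNT08]** A. Deza, E. Nematollahi, T. Terlaky. How good are interior point methods? Klee–Minty cubes tighten iteration-complexity bounds. *Math. Program.* 113, 2008.
- **[JS08]** M. Jurdziński, R. Savani. A simple P-matrix linear complementarity problem for discounted games. CiE 2008.
- **[KMNY91]** M. Kojima, N. Megiddo, T. Noma, A. Yoshise. *A Unified Approach to Interior Point Algorithms for Linear Complementarity Problems.* LNCS 538, Springer, 1991.
- **[KMY89]** M. Kojima, S. Mizuno, A. Yoshise. A polynomial-time algorithm for a class of linear complementarity problems. *Math. Program.* 44, 1989.
- **[KMY92]** M. Kojima, N. Megiddo, Y. Ye. An interior point potential reduction algorithm for the linear complementarity problem. *Math. Program.* 54, 1992.
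- **[LS14]** Y. T. Lee, A. Sidford. Path finding methods for linear programming. FOCS 2014.
- **[Mąd13]** A. Mądry. Navigating central path with electrical flows: from flows to matchings, and back. FOCS 2013. arXiv:1307.2205.
- **[Mia95]** J. Miao. A quadratically convergent $O((\kappa+1)\sqrt nL)$-iteration algorithm for the $P_*(\kappa)$-matrix linear complementarity problem. *Math. Program.* 69, 1995.
- **[MVV26]** H. Ma, L. A. Végh, A. Vladu. Newton steps are faster for linear complementarity problems. arXiv:2611.07815, 2026.
- **[NV26]** M. E.-Nagy, L. A. Végh. Handicap reduction for linear complementarity problems. Preprint, 2026. (Cited from memory; no proof here depends on it.)
- **[Pot14]** F. A. Potra. Interior point methods for sufficient horizontal LCP in a wide neighborhood of the central path with best known iteration complexity. *SIAM J. Optim.* 24, 2014.
- **[Tel16]** M. Telgarsky. Benefits of depth in neural networks. COLT 2016.
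- **[Väl96]** H. Väliaho. $P_*$-matrices are just sufficient. *Linear Algebra Appl.* 239, 1996.

## A Barrier Estimates

We use the inequality $|\ln(1+t)-t|\le t^2$, valid for $|t|\le1/2$.

Suppose that $r_i$ changes by $\eta_i$, where $c_i|\eta_i|\le1/2$. Then $r_i+\eta_i\in(-1,1)$. Applying the inequality with $t=-\eta_i/(1-r_i)$ and with $t=\eta_i/(1+r_i)$ gives
$$\psi(r_i+\eta_i)\le\psi(r_i)+g_i\eta_i+2c_i^2\eta_i^2 . \tag{13}$$

### A.1 Proof of Lemma 3.1

Here $\eta_i=\delta$ for all $i$. By (4), and since $\sqrt n\le P_0/5$,
$$\|c\|_2\le\|g\|_2+\sqrt n\le\tfrac65P_0 .$$
Thus $\delta\|c\|_2\le2/5$, and (13) applies to every coordinate. The barrier increases by at most
$$\delta P+2\delta^2\|c\|_2^2\le\tfrac13+\tfrac8{25}<1 .$$
∎

### A.2 Proof of Lemma 5.1

Here $\eta_i=-\pi_i/4$, which is nonzero only when $c_i<2$. So (13) applies. Using $|g_i|\le c_i$, the barrier increases by at most
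$$\sum_i\Big(\frac{\pi_i}2+\frac{\pi_i^2}2\Big)\le1 .$$
∎

### A.3 Proof of Lemma 6.1

We have $|u_i|,|v_i|\le1/(8c_i)\le1/8$, so the new point is strictly feasible. Here $\eta_i=\ln(1+u_i)+\ln(1+v_i)$, and therefore
$$|\eta_i-u_i-v_i|\le u_i^2+v_i^2,\qquad|\eta_i|\le\tfrac98\big(|u_i|+|v_i|\big).$$
It follows that $c_i|\eta_i|\le9/32$ and $\eta_i^2\le3(u_i^2+v_i^2)$. By (13) and $|g_i|\le c_i\le c_i^2$,
$$\psi(r_i+\eta_i)-\psi(r_i)\le g_i(u_i+v_i)+7c_i^2(u_i^2+v_i^2).$$
Summing over $i$ proves the lemma. ∎
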